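\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}
\title{Circulation Tails Beyond the Migdal Area Rule in a Newborn Bose-Einstein Condensate: Convexity and Algebraic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migdal's area rule asserts that the tails of the circulation distribution around a loop depend only on the enclosed area. It was recently proposed to hold for small loops in a newborn Bose-Einstein condensate. We compute these tails rigorously, both for the nonlinear stochastic projected Gross-Pitaevskii equation and for the Gaussian field that describes its Kibble-Zurek growth stage. The rule holds to leading order for one quantum of circulation and for the moments, but it fails at two quanta. Their probability scales as $r^8$ for a convex loop of size $r$ and as $r^7$ for any nonconvex one. For $n$ quanta it scales as $r^{2n^2}$ for an ellipse, and as $r^{4n^2/d+O(n)}$ for a loop of algebraic degree $d$. In the Gaussian field, the far tail around a loop of any fixed size is $\exp[-(2/d+o(1))\,n^2\ln n]$, whose leading exponent does not involve the area at all.
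\end{abstract}
\maketitle

The circulation around a closed loop probes a turbulent flow through both the size and the shape of the loop. According to Migdal's area rule \cite{Migdal94,Migdal19}, shape drops out of the tails of its distribution in the inertial range. Simulations and experiments on classical fluids support the rule approximately \cite{Iyer19,Zhu23}, although a dependence on aspect ratio has been resolved \cite{Iyer21}. Exact area and perimeter rules have been found for Gaussian equilibrium states of two-dimensional flow \cite{Zhang26}.

A superfluid formed in a quench of duration $\tau_Q$ contains vortices, at a density $\rho$ fixed by the Kibble-Zurek mechanism (KZM) \cite{Kibble76,Zurek85}. Massaro, Shinn, Thudiyangal, and del Campo \cite{Massaro25} studied the resulting circulation, using simulations and a model of independent vortex--antivortex pairs that goes back to Zurek \cite{Zurek13}. They found moments proportional to the area for small loops and a perimeter law for large ones. They concluded that the area rule holds below the intervortex distance. The same two regimes are known for the variance of the topological charge in Gaussian fields \cite{Berry00,Kessler07,Haimi20}. For small loops, however, the moments are dominated by events with a single vortex, so they do not test the tails.

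In this Letter, we derive the small-loop statistics from the field itself, without assuming a model for the vortex positions. We prove the small-loop moment law of Ref.~\cite{Massaro25}, disprove the area rule for the tails, and find the laws that replace it. Complete proofs are given in the Supplementary Material.

{\it Circulation statistics and loop geometry.}
The circulation of the order parameter $\Psi$ around a loop $C$ is $(2\pi\hbar/m)W$, where $W$ is the winding number of $\Psi$. We write $P_n=P(W=n)$ and take $n\geq1$. The results for $-n$ follow by applying the same arguments to $\Psi^*$.

Throughout, a loop is a simple closed curve made of finitely many algebraic arcs. It encloses a region $A$ of area $|A|$. Its \emph{degree} $d$ is the least degree of a nonzero polynomial in $(x,y)$ that vanishes on it. The three loops of Ref.~\cite{Massaro25} are a circle ($d=2$), a rectangle ($d=4$), and a half annulus ($d=5$, from two circles and one line).

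The small-loop limit is $C=rC_0$ with $r\to0$ and the shape $C_0$ fixed. The symbol $\simeq$ means that the ratio of the two sides tends to one, and $\asymp$ that it stays between positive constants. In this limit the pair model, with many pairs in the system, predicts
\begin{equation}\label{pair}
P_n^{\rm pair}\simeq\frac{1}{n!}\left(\frac{\rho|A|}{2}\right)^{n}
\end{equation}
for every shape.

{\it Dynamics of the condensate.}
We treat two fields. The first solves the stochastic projected Gross-Pitaevskii equation (SPGPE) \cite{Blakie08} in a periodic box, as in Ref.~\cite{Massaro25}:
\begin{equation}\label{spgpe}
\dd\Psi=\mathcal P\left[-(i+\gamma)\left(-\tfrac12\nabla^2+g|\Psi|^2-\mu(t)\right)\Psi\,\dd t+\dd\eta\right].
\end{equation}
Here $\mathcal P$ projects on the plane waves below an energy cutoff, and $\dd\eta$ is complex white noise of strength $2\gamma T$. The parameters $g,\gamma,T>0$, the continuous protocol $\mu(t)$, and the observation time are arbitrary. The initial state is translation invariant, and its density in mode space is bounded by a Gaussian. A thermal state is an example. For a statement about $P_n$, we assume that the retained wave vectors include a square block of $(2n+d+1)^2$ points of the reciprocal lattice.

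The second field describes the growth stage, before the nonlinearity becomes important. Set $g=0$ and $\mu=t/\tau_Q$, and remove the box and the cutoff. The mode occupations are then proportional to
$e^{-\gamma tk^2}\int_{-\infty}^t e^{\gamma k^2s-\gamma s^2/\tau_Q}\,\dd s$.
For $t\gg(\tau_Q/\gamma)^{1/2}$ at fixed $\gamma tk^2$, the integral becomes independent of $k$. One obtains the circular Gaussian field with
\begin{equation}\label{kz}
\langle\Psi(\bx)\Psi^*(\bx')\rangle\propto e^{-|\bx-\bx'|^2/2\ell^2},\qquad \ell^2=2\gamma t,\qquad \rho=\frac1{2\pi\ell^2},
\end{equation}
as found by Chesler, Garc\'ia-Garc\'ia, and Liu \cite{Chesler15}. We call it the KZ field. Each result below holds for both fields, unless it is stated for the KZ field only.

{\it Circulation statistics of small loops.}
For every shape and every $p>0$,
\begin{equation}\label{one}
P_{\pm1}\simeq\tfrac12\rho|A|,\qquad \langle|W|^p\rangle\simeq\rho|A|.
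\end{equation}
The moment law of Ref.~\cite{Massaro25} is therefore a theorem for Eq.~(\ref{spgpe}).

Higher circulations are far rarer than Eq.~(\ref{pair}) suggests. For an ellipse, make an area-preserving linear change of coordinates that turns it into a circle centered at the origin. With $z=x+iy$, let $\psi_m=\partial_z^m\Psi(0)/m!$ and $\psi_{-m}=\partial_{\bar z}^m\Psi(0)/m!$. Then, for every $n$,
\begin{equation}\label{ell}
P_n\simeq\frac{\pi^{2n-1}}{(2n-1)!}\left(\frac{|A|}{\pi}\right)^{n^2}
\Big\langle\big(|\psi_n|^2-|\psi_{-n}|^2\big)_+^{2n-1}\prod_{|m|<n}\delta^2(\psi_m)\Big\rangle ,
\end{equation}
where $X_+=\max(X,0)$ and the average is finite and positive. The case $n=1$ is the Kac-Rice formula for the vortex density.

For the KZ field the average can be evaluated. If the axis ratio is $e^\chi$ and $S_m=\cosh^{2m}\chi-\sinh^{2m}\chi$, then
\begin{equation}\label{ellkz}
P_n\simeq\frac12\,(\rho|A|)^{n^2}F_n\prod_{|m|<n}\frac{|m|!}{n!},
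\qquad F_n=\frac{S_n^{\,n-1/2}}{S_1S_2\cdots S_{n-1}} .
\end{equation}
A circle has $F_n=1$, so that $P_2\simeq(\rho|A|)^4/16$. At $\rho|A|=0.1$ this expression is about $6\times10^{-6}$, two hundred times smaller than Eq.~(\ref{pair}). Small loops in an ensemble of $10^3$ realizations thus mainly sample $|W|\leq1$, which is consistent with the collapse seen in Ref.~\cite{Massaro25}.

{\it Breakdown of the Migdal area rule.}
We have $S_1=1$ and $S_{m+1}=S_m\cosh^2\chi+\sinh^{2m}\chi$. Hence $F_n>1$ whenever $n\geq2$ and $\chi\neq0$. In the KZ field, the area rule therefore fails at every $n\ge2$, already among ellipses. For an axis ratio of four, $F_2=(\cosh2\chi)^{3/2}\approx23$.

For general loops the shape changes the exponent as well. If $A$ is convex,
\begin{equation}\label{convex}
P_2\asymp r^8 .
\end{equation}
If $A$ is not convex,
\begin{equation}\label{nonconvex}
P_2\simeq\int_A\dd^2x\int_A\dd^2x'\;w\,|\bx-\bx'|^3\int_0^1\dd s\;s(1-s)\,\mathbf 1\big[s\bx+(1-s)\bx'\notin A\big]\;\asymp\; r^7 .
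\end{equation}
The weight $w>0$ depends only on the direction of $\bx-\bx'$. For the KZ field it is the constant
\begin{equation}\label{w}
w=\frac{1}{16\sqrt3\,\pi^3\ell^7}\int_0^{\pi/2}(1+2\sin^2\theta)^{3/2}\,\dd\theta\approx3.37\,\rho^{7/2}.
\end{equation}
At equal area, a half annulus thus encloses two quanta more often than a circle or a rectangle, by a factor that diverges as the loops shrink. The reason is that two nearby vortices of equal sign typically have an antivortex almost on the segment joining them, as in Whitney's cusp singularity \cite{Whitney55}. Only a nonconvex loop can readily leave it out. The contrast is greater for three quanta: $P_3\geq\text{const}\times r^8$ for every nonconvex loop, while $P_3\asymp r^{18}$ for an ellipse.

At large $n$, a single integer controls the shape dependence. There is a constant $B$, depending only on $C_0$, such that for each $n$ and all sufficiently small $r$,
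\begin{equation}\label{degree}
r^{4n^2/d+Bn}\leq P_n\leq r^{4n^2/d-Bn}.
\end{equation}
The leading exponents of the circle, rectangle, and half annulus are $2n^2$, $n^2$, and $4n^2/5$. To see why, note that a polynomial of degree $k$ can wind about $dk/2$ times around the loop, and no more. Winding $n$ times therefore requires suppressing the Taylor terms of degree below $k\approx2n/d$. About $d$ of these terms are independent on the loop at each degree, and suppressing them has probability about $r^{dk^2}$.

This \emph{degree rule} extends beyond small loops. For the KZ field and a fixed loop of \emph{any} size,
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac{\ln P_n}{n^2\ln n}=-\frac2d .
\end{equation}
Neither the area nor the perimeter appears. Far enough in the tail, any rectangle has a larger $P_n$ than any circle, however large the circle is.

{\it Kibble-Zurek scaling of the tails.}
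Vortices are counted at the equilibration time, which scales as $\tau_Q^{1/2}$ up to a logarithm \cite{Chesler15}. Equation~(\ref{kz}) then gives $\rho\propto\tau_Q^{-1/2}$ with the same accuracy. For a fixed small loop in the KZ field, we obtain
\begin{equation}
P_n\propto\tau_Q^{-n^2/2}\ \ \text{(ellipse)},\qquad
P_2\asymp\tau_Q^{-2}\ \ \text{(convex)},\qquad
P_2\propto\tau_Q^{-7/4}\ \ \text{(nonconvex)}.
\end{equation}
The pair model gives $\tau_Q^{-n/2}$ for all shapes. A measurement of $P_2$, averaged over loop positions in each image, would distinguish these predictions.

{\it Conclusions and outlook.}
In a newborn condensate, the area rule describes the single-vortex events that dominate the moments of small loops. The tails depend on convexity at two quanta, and on algebraic degree at many. The small-loop exponents hold for the full nonlinear dynamics, whatever the interaction strength, temperature, and quench protocol.

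The results have three limitations. For Eq.~(\ref{spgpe}), the limit $r\to0$ eventually takes the loop below the core size, and we have not determined how far above that size the asymptotic laws extend. The KZ field has only one length, so there the laws apply for $r\ll\ell$, but this field neglects nonlinear saturation. Finally, Eq.~(\ref{tail}) needs a field without cutoff, since a cutoff bounds $|W|$. Loops that are not piecewise algebraic remain to be studied.

\clearpage
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\textbf{Supplementary Material}\end{center}

\section{The law of the field near a point}\label{s1}

We place $C_0$, with interior $A_0$, in the closed unit disk and set $f(\bx)=\Psi(r\bx)$. Then $W$ is the winding number of $f$ on $C_0$. The letter $K$ denotes constants independent of $r$, which may change from line to line. For a power series $F=\sum F_\alpha\bx^\alpha$, let $\|F\|_R=\sum|F_\alpha|R^{|\alpha|}$. Put $J=2n+d$.

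We first show that both fields have a law of the form $h\,\dd\GG$, with the following properties.
\begin{itemize}
\item Under $\GG$, $\Psi=u+iv$, where $u$ and $v$ are independent, identically distributed, centered real Gaussian fields. Each $\|\Psi\|_R$ has finite moments of all orders. The Taylor coefficients $a=(a_\alpha)_{|\alpha|\leq J}$ of $\Psi$ are nondegenerate.
\item The function $h$ is positive, bounded, and continuous.
\end{itemize}
These properties survive linear changes of coordinates and complex conjugation. By Bulinskaya's lemma \cite{AW}, the zeros of $\Psi$ in $A$ are almost surely nondegenerate, and none lies on $C$.

\emph{KZ field.} Set $\ell=1$. Multiplying $\Psi$ by a positive function does not change $W$. After multiplying by a constant times $e^{|\bx|^2/2}$, we may take
\begin{equation}\label{bf}
\Psi(\bx)=\sum_\alpha\zeta_\alpha\frac{\bx^\alpha}{\sqrt{\alpha!}},
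\end{equation}
where the real and imaginary parts of the $\zeta_\alpha$ are independent standard normal variables. Here $h=1$.

\emph{SPGPE.} Let $c$ be the real vector of mode amplitudes and $b(c,t)$ its drift. The density of $c$ obeys $\partial_tp=\mathcal Lp$, with $\mathcal Lp=-\nabla\cdot(bp)+\frac12\gamma T\nabla^2 p$. In a box of area $A_{\rm tot}$ we have $\int|\Psi|^4\geq|c|^4/A_{\rm tot}$. On a bounded time interval, therefore,
\[
c\cdot b\leq K|c|^2-\gamma g|c|^4/A_{\rm tot},\qquad |\nabla\cdot b|\leq K(1+|c|^2).
\]
For any $\beta>0$, the quartic term ensures that $\mathcal Le^{-\beta|c|^2}\leq\lambda e^{-\beta|c|^2}$ for some $\lambda$.

Choose $\beta$ so that the initial density is at most $Ke^{-\beta|c|^2}$. Apply the maximum principle on a ball with absorbing boundary. The bound on $c\cdot b$ excludes explosion, so the radius can be sent to infinity. This gives $p\leq Ke^{\lambda t-\beta|c|^2}$. After the initial time, $p$ is continuous by parabolic regularity and positive by the strong maximum principle. We take $\dd\GG\propto e^{-\beta|c|^2}\dd c$.

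It remains to check nondegeneracy. The Taylor coefficients are proportional to $\sum_{\mathbf k}c_{\mathbf k}\mathbf k^\alpha$. They are linearly independent for $|\alpha|\le J$, because no nonzero polynomial of degree $J$ vanishes on a $(J+1)\times(J+1)$ grid.

\emph{Rescaling argument.} Gaussian regression gives $\Psi=\sum_{|\alpha|\le J} a_\alpha e_\alpha+\Phi$. Here $e_\alpha=\bx^\alpha+O(|\bx|^{J+1})$ is deterministic, and $\Phi=O(|\bx|^{J+1})$ is independent of $a$ under $\GG$. Fix a large $R$ and let $M=1+|a|+\|\Phi\|_R$. Near the origin, derivatives of $\Psi$ of any fixed order are $O(M)$. For every $q$, the Gaussian density of $a$ is at most
\begin{equation}\label{dom}
K_q\,(1+\|\Phi\|_R)^q\,M^{-q}.
\end{equation}

Suppose a change of variables $a=a_r(b)$ has Jacobian $r^\sigma$ times a bounded function, and an event forces $|b|\leq KM^2$. Then (\ref{dom}) provides an integrable majorant in $(b,\Phi)$, so the event has probability $O(r^\sigma)$. Suppose also that $a_r(b)$, the bounded function, and the indicator of the event converge almost everywhere. Then $r^{-\sigma}$ times the probability converges to the integral of the limit, by dominated convergence.

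\section{Calculation of $P_1$ and of $P_n$ for ellipses}\label{s2}

Let $L$ be the Jacobian matrix of $(u,v)$ at the origin, and substitute $\Psi(0)=rb$. The Jacobian of this substitution is $r^2$, and $W\neq0$ forces $|b|\leq KM$. The limit of $f/r$ is $b+L\bx$. Its winding number is $\operatorname{sgn}\det L$ on a set of $b$ of area $|A_0||\det L|$, and zero otherwise. Therefore $P_{\pm1}\simeq|A|\langle\delta^2(\Psi)(\pm\det L)_+\rangle$.

By the Kac-Rice formula, these two averages are the densities of vortices and antivortices. They are equal, by conjugation symmetry for the KZ field and by charge neutrality in the periodic box. This proves the first half of Eq.~(\ref{one}).

Section~\ref{s3} shows that $P(|W|\geq2)=O(r^7)$. All moments of $W$ are bounded uniformly for $r\leq1$. For the SPGPE this follows from B\'ezout's theorem, and for the KZ field from Eq.~(\ref{upper}) below. By the Cauchy-Schwarz inequality, the event $|W|\geq2$ contributes $O(r^{7/2})$ to $\langle|W|^p\rangle$. This completes the proof of Eq.~(\ref{one}).

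\emph{Reduction to a polynomial.} Let $C_0$ be the unit circle. On it,
\[
r^{-n}f=\sum_{|m|\leq n}b_me^{im\theta}+O(Mr),
\]
with the error measured in the $C^{2n}$ norm. The sum comes from the Taylor polynomial of degree $n$. Its coefficients are $b_{\pm n}=\psi_{\pm n}$ and $b_m=r^{|m|-n}[\psi_m+O(Mr^2)]$, where the correction involves only coefficients of monomials divisible by $z\bar z$. We replace $\psi_m$ by $b_m$ for $|m|<n$. The Jacobian is $\prod_{|m|<n}r^{2(n-|m|)}=r^{2n^2}$.

If $W\geq n$, both $u$ and $v$ have at least $2n$ zeros on the circle. A nonzero real trigonometric polynomial of degree below $n$ has at most $2n-2$ zeros, counted with multiplicity. By Rolle's theorem and compactness, the same bound holds throughout a $C^{2n}$ neighborhood of the unit sphere of such polynomials. Hence $W\geq n$ forces $|b|\leq KM$, and the rescaling argument applies.

In the limit, $\psi_m=0$ for $|m|<n$. Moreover, $W=n$ exactly when all $2n$ roots of $z^n\sum b_mz^m$ lie in the unit disk.

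\emph{Volume of the coefficient region.} Call a monic polynomial stable if all its roots lie in the open unit disk. We use the classical Schur-Cohn recursion \cite{Simon},
\[
p_N(z)=zp_{N-1}(z)+t\,z^{N-1}\overline{p_{N-1}(1/\bar z)} .
\]
For $|t|<1$, it maps the stable polynomials of degree $N-1$ bijectively onto those of degree $N$ with constant term $t$.

On the $N-1$ free complex coefficients, this map is the identity plus $|t|$ times an antilinear involution. Its real Jacobian is thus $(1-|t|^2)^{N-1}$. Integration over $t$ shows that the volumes of the stable regions satisfy $V_N=\pi V_{N-1}/N$, so $V_N=\pi^N/N!$.

Now take $N=2n$ and $t=\psi_{-n}/\psi_n$, and restore the leading coefficient $\psi_n$. The admissible $(b_m)_{|m|<n}$ fill the volume
\[
\frac{\pi^{2n-1}}{(2n-1)!}\big(|\psi_n|^2-|\psi_{-n}|^2\big)_+^{2n-1}.
\]
This proves Eq.~(\ref{ell}).

\emph{Evaluation for the KZ field.} Substitute $(x,y)\to(e^{\chi/2}x,e^{-\chi/2}y)$ in Eq.~(\ref{bf}). For $m\geq1$ we get $\psi_{\pm m}=2^{-m}(X_m\mp iY_m)$. Here $X_m$ and $Y_m$ collect the terms of degree $m$ with even and odd powers of $y$, respectively. All these variables are independent. By the binomial theorem, their variances relative to that of $\psi_0$ are $2^{m-1}(\cosh^m\chi\pm\sinh^m\chi)/m!$.

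For $\chi=0$, the $\psi_m$ are independent, with variances $\sigma_m^2\propto2^{-|m|}/|m|!$. The variables $|\psi_{\pm n}|^2$ are exponential, so
\[
\big\langle(|\psi_n|^2-|\psi_{-n}|^2)_+^{2n-1}\big\rangle=\tfrac12(2n-1)!\,\sigma_n^{4n-2}.
\]
Thus $P_n\simeq\frac12r^{2n^2}\prod_{|m|<n}\sigma_n^2/\sigma_m^2$, where $r^2/2=\rho|A|$.

For general $\chi$, the density of $(\psi_m,\psi_{-m})$ at zero is divided by $S_m$. The law of $|\psi_n|^2-|\psi_{-n}|^2\propto\operatorname{Im}(X_n^*Y_n)$ is dilated by $S_n^{1/2}$. These factors give Eq.~(\ref{ellkz}).

\section{Calculation of $P_2$ for general loops}\label{s3}

Related short-distance expansions have been used for pairs of critical points of Gaussian fields \cite{BCW,AD}. Here we must also locate a third zero relative to the loop.

Rotate the plane by $\theta\in[0,\pi)$ and the phase of $\Psi$ by $\omega\in[0,2\pi)$ so that $L=\operatorname{diag}(s',s)$ with $s>|s'|$. In these variables, $\dd^4L=(s^2-s'^2)\,\dd s\,\dd s'\,\dd\theta\,\dd\omega$. Symbols such as $u_0$ and $u_{xx}$ now denote values and derivatives of the rotated field at the origin. Define $\kappa=Mr/s$, and fix a small constant $\kappa_0$.

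If $\kappa\geq\kappa_0$ and $W\neq0$, then $|L|\leq KMr$ and $|\Psi(0)|\leq KMr^2$. By the rescaling argument, this event has probability $O(r^8)$.

\emph{Reduction to a nodal line.} Suppose that $\kappa<\kappa_0$ and $W\geq2$. Write $v_0=-sry_0$. On bounded sets,
\[
\operatorname{Im}f/(sr)=y-y_0+O(\kappa)
\]
in the $C^3$ norm. Since $f$ has a zero in $A_0$, we have $|y_0|\leq2$. By the implicit function theorem, the zeros of $f$ in the unit disk lie on a graph $y=Y(x)$, $|x|\le1$, with $\|Y-y_0\|_{C^3}\leq K\kappa$.

Let $\varphi(x)=sr^{-3}\operatorname{Re}f(x,Y(x))$. The zeros of $f$ on the graph are those of $\varphi$, and their charges are $\operatorname{sgn}\varphi'$. Introduce $b_0,b_1,b_2$ by
\[
u_0=\frac{r^3b_0}{s}-\frac{r^2y_0^2u_{yy}}{2},\qquad
s'=\frac{r^2b_1}{s}-ry_0u_{xy},\qquad
u_{xx}=\frac{2rb_2}{s}.
\]
Taylor expansion gives
\begin{equation}\label{phi}
\varphi(x)=b_0+b_1x+b_2x^2+E(x),\qquad\|E\|_{C^3}\leq KM^2 .
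\end{equation}
We replace $(v_0,u_0,s',u_{xx})$ by $(y_0,b_0,b_1,b_2)$. Including the factor $s^2-s'^2$, the Jacobian is $2r^7(1-s'^2/s^2)$.

Charges alternate along the graph. So $W\geq2$ requires zeros at $x_1<x_2<x_3$ with charges $+,-,+$, the outer two in $A_0$ and the middle one outside. By Rolle's theorem, $\|\varphi\|_{C^2}\leq K\sup|\varphi'''|\leq KM^2$. Equation~(\ref{phi}) then gives $|b_j|\leq KM^2$. The rescaling argument applies, and $P(W\geq2)=O(r^7)$.

\emph{The limit.} As $r\to0$ with the new variables fixed,
\[
Y-y_0=-\frac{r}{2s}\left(v_{xx}x^2+2v_{xy}xy_0+v_{yy}y_0^2\right)+O(r^2).
\]
Consequently $E$ tends to a cubic that does not depend on the $b_j$. Its leading coefficient is
\[
\Delta=\tfrac16su_{xxx}-\tfrac12u_{xy}v_{xx}.
\]
In the limit, $W=2$ exactly when $\Delta>0$ and $\varphi$ has three real roots whose positions on the line $y=y_0$ are inside, outside, and inside $A_0$.

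Changing variables from the $b_j$ to the roots gives the measure $\Delta^3\prod_{i<j}(x_j-x_i)\,\dd x_1\dd x_2\dd x_3$. Let $\bx,\bx'$ be the two outer points. The Blaschke-Petkantschin formula replaces $2(x_3-x_1)\,\dd x_1\dd x_3\,\dd y_0\,\dd\theta$ by $\dd^2x\,\dd^2x'$, where the factor two accounts for their two orderings. The remaining factor $(x_2-x_1)(x_3-x_2)\,\dd x_2$ produces the inner integral of Eq.~(\ref{nonconvex}) and the power $|\bx-\bx'|^3$. We obtain that equation with
\[
w(\theta)=\int_0^{2\pi}\dd\omega\int_0^\infty\dd s\,
\big\langle\delta^2(\Psi(0))\,\delta^4\big(L-\operatorname{diag}(0,s)\big)\,\delta(u_{xx})\,\Delta_+^3\big\rangle>0 .
\]
If $A_0$ is not convex, some segment with endpoints in $A_0$ leaves its closure. The integral in Eq.~(\ref{nonconvex}) is then positive.

For the field (\ref{bf}), the relevant derivatives are independent. The variances of $u_{xx}$, $v_{xx}$, $u_{xy}$, and $u_{xxx}$ are $2$, $2$, $1$, and $6$. Given $v_{xx}=\sqrt2\,t$, the variable $\Delta$ is normal with variance $(s^2+3t^2)/6$. A centered normal variable of variance $\sigma^2$ has $\langle\Delta_+^3\rangle=\sqrt{2/\pi}\,\sigma^3$. Therefore
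\[
w=(2\pi)^{-2}(4\pi)^{-1/2}\,6^{-3/2}\,\big\langle(s^2+3t^2)^{3/2}\big\rangle ,
\]
with $s$ and $t$ independent standard normal variables. Polar coordinates give Eq.~(\ref{w}).

\emph{Convex loops.} The graph of $Y$ must leave $A_0$ and reenter it. Suppose that the middle zero lies above the upper boundary $y=H(x)$, which is concave. The other case is symmetric.

The function $H-Y$ is positive at $x_1$ and $x_3$ and is not positive at $x_2$. It therefore has a nonpositive minimum at some interior point $x_*$. Concavity implies that $H$ is differentiable there, with $|H'(x_*)|=|Y'(x_*)|\leq K\kappa$. This has two consequences.

First, $\max H\leq H(x_*)+K\kappa\leq y_0+K\kappa$, while $\max H\geq Y(x_1)\geq y_0-K\kappa$. For each $\theta$, the variable $y_0$ is thus confined to an interval of length $O(\kappa)$.

Second, either $x_*$ is one of the finitely many junctions between smooth arcs, or $0\geq H''(x_*)\geq Y''(x_*)\geq-K\kappa$. Since the arcs are algebraic, the part of $C_0$ with curvature at most $K\kappa$ has a number of components bounded independently of $\kappa$. The tangent turns by $O(\kappa)$ along each component. The angle $\theta$ is within $O(\kappa)$ of the tangent direction at $x_*$, so it is confined to a set of measure $O(\kappa)$.

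The admissible pairs $(\theta,y_0)$ therefore have measure $O(\kappa^2)$. On the shell $2^j\leq M<2^{j+1}$, the admissible new variables occupy a volume at most
\[
K2^{Kj}\int_{2^jr/\kappa_0}^\infty(2^jr/s)^2\,\dd s\leq K2^{(K+1)j}\,r .
\]
Multiplying by the Jacobian $O(r^7)$ and summing over $j$ with the weight (\ref{dom}) gives $P(W\geq2)=O(r^8)$.

\emph{Lower bounds of order $r^8$.} Suppose a complex quadratic polynomial $\Pi(x,y)$ has no zero on $C_0$ and winds $n$ times around it. For $|\alpha|\leq2$, confine $r^{|\alpha|-2}a_\alpha$ to a small neighborhood of the corresponding coefficient of $\Pi$, and keep $M$ bounded. This event has probability at least a constant times $r^8$, and for small $r$ it implies $W=n$. Taking $\Pi=(z-z_0)^2$ with $z_0\in A_0$ completes the proof of Eq.~(\ref{convex}).

If $A_0$ is not convex, choose a triangle with vertices $p_1,p_2,p_3\in A_0$ and an interior point $p_0$ outside the closure of $A_0$. Let $\lambda_j$ be the affine function that vanishes on the side opposite $p_j$ and equals one at $p_0$. The polynomial $\Pi=\lambda_1(\lambda_2-\lambda_3)+i\lambda_2(\lambda_3-\lambda_1)$ has exactly the four simple zeros $p_0,\dots,p_3$. The Euler-Jacobi identity gives $\sum_k\lambda_j(p_k)/\det\nabla\Pi(p_k)=0$. Hence each vertex has the charge opposite to that of $p_0$. Either $\Pi$ or $\Pi^*$ winds three times, which proves the bound on $P_3$.

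\section{Derivation of the degree rule}\label{s4}

We prove Eqs.~(\ref{degree}) and (\ref{tail}) together. The strategy for the upper bound, in which many zeros force a function to be small, is familiar from overcrowding estimates \cite{Krishnapur,Priya}. There are two regimes:
\begin{itemize}
\item[(I)] $n$ is fixed and $r\to0$. We set $\varepsilon=r$, and $\Lambda$ denotes factors independent of $r$.
\item[(II)] The field is (\ref{bf}), $r$ is bounded, and $n\to\infty$. We set $\varepsilon=r/\sqrt n$, and $\Lambda$ denotes factors $e^{O(n)}$.
\end{itemize}
The value of $\Lambda$ may change from line to line. Constants $K$, and those implied in $O(n)$ and $O(1)$, do not depend on $n$.

Write the Taylor coefficients of $f$ as $w_\alpha\zeta_\alpha$. In (I), $w_\alpha=r^{|\alpha|}$ and $\zeta_\alpha=a_\alpha$. In (II), $w_\alpha=r^{|\alpha|}/\sqrt{\alpha!}$. In both regimes,
\begin{equation}\label{weights}
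\Lambda^{-1}\varepsilon^{|\alpha|}\leq w_\alpha\leq\Lambda\varepsilon^{|\alpha|}\quad(|\alpha|\leq J),
\qquad\|f\|_{K/\varepsilon}\leq\Lambda/\varepsilon .
\end{equation}
The last bound holds outside a negligible event. In (I), that event has probability smaller than any power of $r$. In (II), it suffices that $|\zeta_\alpha|\leq n^2+|\alpha|$ for all $\alpha$, which fails with probability below $e^{-n^3}$ for large $n$.

Let $Q=\prod_iQ_i$ be a real polynomial of least degree $d$ vanishing on $C_0$, with irreducible factors $Q_i$ of degrees $d_i$. By minimality, the factors are distinct and each vanishes on an arc of $C_0$. Each complex curve $X_i=\{Q_i=0\}$ is therefore irreducible. After a rotation, we may assume that $Q_i$ is monic of degree $d_i$ in $y$. Then $|y|\leq K(1+|x|)$ on $X_i$.

Put $Q^{(i)}=Q/Q_i$. Fix $R_0\geq2$ such that, over the circle $|x|=R_0$, the $d$ roots $y$ of $Q$ are distinct.

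\emph{Step 1: a Schwarz lemma on $X_i$.} If an entire function $U$ has $N$ distinct zeros on $C_0\cap X_i$, then for $R\geq R_0$,
\begin{equation}\label{schwarz}
\max_{X_i,\,|x|\leq R_0}|U|\leq K^NR^{-N/d_i}\max_{X_i,\,|x|\leq R}|U| .
\end{equation}
To prove this, work on the compact Riemann surface of $X_i$. It carries a Green function $G(p,q)$ \cite{Lang}, for which $G(p,q)-\ln\operatorname{dist}(p,q)$ is bounded and $\nabla_p^2G=2\pi(\delta_q-\nu)$, with $\nu$ a fixed smooth probability measure. Let $\infty_1,\dots,\infty_{d_i}$ be the poles of $x$, repeated according to multiplicity, and define
\[
G_q(p)=G(p,q)-\frac1{d_i}\sum_jG(p,\infty_j).
\]
This function is harmonic where $x$ is finite, apart from a logarithmic singularity at $q$. Uniformly for $|x(q)|\leq1$, it is at most $K$ on $|x|\leq R_0$ and at least $d_i^{-1}\ln R-K$ on $|x|=R$. Sum over the $N$ zeros $q$. The function $\ln|U|-\sum_qG_q$ is subharmonic, and the maximum principle gives Eq.~(\ref{schwarz}).

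\emph{Step 2: upper bound.} If $W\geq n$, then $U=\operatorname{Re}f$ has at least $2n$ zeros on $C_0$. Assign $2n$ of them to the curves $X_i$, with $N_i$ on $X_i$. There are at most $\Lambda$ choices of the numbers $N_i$. Let $k_i=\lfloor N_i/d_i\rfloor$, and let $\mathcal T$ be the Taylor polynomial of $U$ of degree $J$.

Extend $U$ to $\mathbb C^2$, and apply Eq.~(\ref{schwarz}) with $R=1/\varepsilon$. Equation~(\ref{weights}) bounds both the right-hand side and the remainder $U-\mathcal T$. We find
\begin{equation}\label{small}
|\mathcal T|\leq\Lambda\varepsilon^{k_i-1}\quad\text{on }X_i\cap\{|x|=R_0\},\ \text{for every }i .
\end{equation}

Under $\GG$, the density of $\mathcal T$ is proportional to $\exp(-\|\mathcal T\|_*^2/2)$, for a Euclidean norm with $\|\bx^\alpha\|_*\leq\Lambda\varepsilon^{-|\alpha|}$. Consider the polynomials
\[
e_{ijm}=Q^{(i)}x^my^j,\qquad 0\le j<d_i,\quad 0\le m<k_i .
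\]
There are at most $2n$ of them, and they satisfy $\|e_{ijm}\|_*\leq\Lambda\varepsilon^{-m-d}$. Each vanishes on all the curves except $X_i$, so they are linearly independent. Decompose $\mathcal T=\sum t_{ijm}e_{ijm}+\mathcal T^\perp$ orthogonally. The vector $t$ is independent of $\mathcal T^\perp$. By Hadamard's inequality, its density is at most $\prod\|e_{ijm}\|_*$.

Fix $\mathcal T^\perp$, and take the difference of two polynomials satisfying Eq.~(\ref{small}). Restrict it to $X_i$ and divide by $Q^{(i)}$. Lagrange interpolation in $y$ and Cauchy's formula in $x$ then show that each $t_{ijm}$ is confined to an interval of length $\Lambda\varepsilon^{k_i-1}$. The probability of Eq.~(\ref{small}) is thus at most
\[
\prod_{i,j,m}\Lambda\varepsilon^{k_i-m-d-1}\leq\Lambda^{n}\,\varepsilon^{\frac12\sum_id_ik_i^2-O(n)} .
\]
Since $\sum d_ik_i\geq2n-d$, the Cauchy-Schwarz inequality gives $\sum d_ik_i^2\geq4n^2/d-O(n)$.

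The same estimate applies to $\operatorname{Im}f$, which is independent of $U$ under $\GG$. Since $h$ is bounded,
\begin{equation}\label{upper}
P(W\geq n)\leq\Lambda^n\varepsilon^{4n^2/d-O(n)},
\end{equation}
up to the negligible event in Eq.~(\ref{weights}). This proves the upper bounds in Eqs.~(\ref{degree}) and (\ref{tail}).

\emph{Step 3: a polynomial with large winding number.} We construct a complex polynomial of degree at most $2n/d+O(1)$ that has no zero on $C_0$ and winds exactly $n$ times around it.

Choose disjoint closed arcs $I_i\subset C_0\cap X_i$ on which $\nabla Q\neq0$. The vector field $\nabla^\perp Q=(-Q_y,Q_x)$ is tangent to them. By polynomial approximation, there is a real polynomial $\Sigma$ such that $\Sigma\nabla^\perp Q$ follows the orientation of $C_0$ on every $I_i$.

Let $k'=\lceil2n/d\rceil+4d$. The monomials $x^my^j$ with $j<d_i$ and $m\leq k'-d$ span a space of dimension $d_i(k'-d+1)$. This space contains a nonzero real polynomial $q_i$ vanishing at $d_i(k'-d)$ prescribed interior points of $I_i$. The polynomial $U=\sum_iQ^{(i)}q_i$ has degree at most $k'$, and it does not vanish identically on any $X_i$.

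By B\'ezout's theorem, $U$ has at most $dk'$ zeros on $C_0$, counted with multiplicity. There are $dk'-d^2$ prescribed zeros, so at least $dk'-2d^2$ of them are simple. At most $2d^2$ other zeros remain.

Put $V=-\Sigma\,\nabla^\perp Q\cdot\nabla U+v_*$, with a small constant $v_*$ chosen so that $U+iV$ has no zero on $C_0$. At each simple prescribed zero, $V$ has the sign opposite to the tangential derivative of $U$. Hence $U+iV$ crosses the imaginary axis counterclockwise there, contributing $\frac12$ to the winding number. Every other zero of $U$ contributes $0$ or $\pm\frac12$.

The winding number therefore lies between $dk'/2-2d^2\geq n$ and $dk'/2=n+O(1)$. Multiplying by a bounded power of $\bar z-\bar z_0$, with $z_0\in A_0$, makes it exactly $n$.

\emph{Step 4: lower bound.} Let $\Pi$ have degree $k$ and winding number $n$, with $\|\Pi\|_1=1$ and $\min_{C_0}|\Pi|\geq\Lambda^{-1}$. We may assume $k\leq n$, since $(z-z_0)^n$ is available. Let $\tau=\min_{|\alpha|\leq k}w_\alpha\geq\Lambda^{-1}\varepsilon^k$.

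Consider the polynomials $\sum_{|\alpha|\leq2k}w_\alpha\zeta_\alpha\bx^\alpha$ with $\zeta$ in the unit polydisk. On $C_0$, each equals its remainder modulo $Q$, which contains only monomials $\bx^\beta$ with $\beta_2<d$. Reducing $\bx^\alpha$ does not raise its degree, and it gives coefficients of total size at most $K^{|\alpha|}$. The coefficient of $\bx^\beta$ in the remainder is therefore at most $\Lambda\varepsilon^{|\beta|}$.

Divide the polydisk into cells by specifying the real and imaginary parts of these coefficients to within $\tau/\Lambda$. Take this $\Lambda$ large enough that two polynomials in the same cell differ by at most $\frac13\tau\min_{C_0}|\Pi|$ on $C_0$. There are at most $d$ reduced monomials of each degree, so the number of cells is at most
\[
\prod_\beta\big(1+\Lambda\varepsilon^{|\beta|-k}\big)^2\leq\Lambda^n\varepsilon^{-dk(k+1)} .
\]
Some cell thus has volume at least $\Lambda^{-n}\varepsilon^{dk(k+1)}$.

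Translate this cell so that one of its points moves to the coefficient vector of $\tau\Pi$. The translated cell lies in the polydisk of radius three, where the Gaussian density is at least $\Lambda^{-n}$. All its polynomials are within $\frac13\tau\min_{C_0}|\Pi|$ of $\tau\Pi$ on $C_0$.

It remains to control the Taylor terms of degree above $2k$. In (I), keep $M$ bounded, so that $h$ is bounded below. In (II), impose $|\zeta_\alpha|\leq n^2+|\alpha|$ on these independent terms. Their sum on $C_0$ is then at most $\Lambda\varepsilon^{2k}$. This is negligible compared with $\tau\min_{C_0}|\Pi|$ in (I), and also in (II), where $k\geq2n/d$ by B\'ezout's theorem. Consequently $|f-\tau\Pi|<|\tau\Pi|$ on $C_0$, so $W=n$. We conclude that
\begin{equation}\label{lower}
P_n\geq\Lambda^{-n}\varepsilon^{dk(k+1)} .
\end{equation}

In (I), take $\Pi$ from Step 3. Then $dk(k+1)\leq4n^2/d+O(n)$, which completes the proof of Eq.~(\ref{degree}).

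In (II), we need $\min_{C_0}|\Pi|\geq e^{-O(n)}$. Fix $n_0$, and let $\Pi_0$ be the polynomial of Step 3 with winding number $n_0$. Write $n=mn_0+j$ with $0\le j<n_0$, and let $\Pi$ be the normalized multiple of $\Pi_0^m(z-z_0)^j$. It has the required minimum, and its degree is at most $(2/d+K/n_0)n+n_0$. Equation~(\ref{lower}) gives
\[
\liminf_{n\to\infty}\frac{\ln P_n}{n^2\ln n}\geq-\frac d2\left(\frac2d+\frac K{n_0}\right)^2 .
\]
Letting $n_0\to\infty$ completes the proof of Eq.~(\ref{tail}).

\end{document}
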